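\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{{\rm i}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bH}{\mathbf H}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

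\title[A necessary and sufficient Levi condition]{A necessary and sufficient Levi condition for hyperbolic systems with triangular principal part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $m\times m$ hyperbolic systems with $(t,x)$-dependent coefficients, upper triangular principal part and variable multiplicities. Garetto, J\"ah and Ruzhansky proved that the Cauchy problem is well-posed in anisotropic Sobolev spaces if the lower order terms on the $k$-th subdiagonal have order $-k$. We replace this hypothesis by a sharp one: these terms have order $1-k$, and a lower triangular matrix formed from them and from the characteristics is uniformly diagonalisable. We first prove that this is sufficient when the coupled characteristics coincide or have contact of finite order, and also when the symbols are analytic and periodic in $x$. No continuous symmetriser need exist, and the earlier theorem is the case where nothing is coupled. We then prove that, for classical symbols, the condition is always necessary. We write it out for systems of size two and three, and show by an example that sufficiency can fail for arbitrary smooth characteristics.
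\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge1$ and $m\ge2$. This paper is concerned with the Cauchy problem
\begin{equation}\label{CP}
\left\{\begin{aligned}
&D_tu=A(t,x,D_x)u+B(t,x,D_x)u+f(t,x),\quad (t,x)\in[0,T]\times\R^n,\\
&u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
where $D=-\ii\partial$, and $A=[a_{ij}]$ and $B=[b_{ij}]$ are $m\times m$ matrices of symbols in $CS^1$ and $CS^0$, respectively. Here $CS^\mu=C([0,T],S^\mu_{1,0}(\R^n\times\R^n))$, with symbol estimates uniform in $x$. The principal part is upper triangular:
\[
A=\Lambda+N,\qquad \Lambda=\diag(\lambda_1,\dots,\lambda_m),
\]
with $\lambda_j$ real-valued and $N$ strictly upper triangular. The characteristics $\lambda_j$ may meet with any multiplicity, and $A$ may have Jordan blocks. Set
\[
\bH^s=H^s(\R^n)\times H^{s+1}(\R^n)\times\dots\times H^{s+m-1}(\R^n).
\]
We call \eqref{CP} \emph{well-posed in $\bH^s$} if for all $u_0\in\bH^s$ and $f\in C([0,T],\bH^s)$ it has a unique solution $u\in C([0,T],\bH^s)$, and
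\begin{equation}\label{energy}
\|u(t)\|_{\bH^s}\le C\Big(\|u_0\|_{\bH^s}+\int_0^t\|f(\tau)\|_{\bH^s}\,d\tau\Big),\qquad 0\le t\le T.
\end{equation}
Well-posedness in $(H^s)^m$ is defined in the same way. We address two questions.
\begin{itemize}
\item[(Q1)] \emph{For exactly which $B$ is \eqref{CP} well-posed in $\bH^s$?}
\item[(Q2)] \emph{Does uniform diagonalisability of the symbol, which characterises $L^2$ well-posedness for constant coefficients, remain sufficient for triangular systems with $(t,x)$-dependent coefficients?}
\end{itemize}

A sufficient condition in (Q1) was found by Gramchev and Ruzhansky \cite{GrR} for $m=2$, and by Garetto, J\"ah and Ruzhansky for all $m$.

\begin{known}[{\cite[Theorem 1.1]{GJR1}}]\label{thmA}
Suppose that
\begin{equation}\label{GJR}
b_{ij}\in CS^{j-i}\quad\text{for } i>j.
\end{equation}
Then for $u_0\in\bH^s$ and $f\in C([0,T],\bH^s)$ the problem \eqref{CP} has a unique solution in $C([0,T],\bH^s)$.
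\end{known}

This theorem is the starting point of the microlocal analysis in \cite{GJR2}, of the treatment of singular coefficients in \cite{GS3}, and of the results on higher order equations in \cite{GS}. Condition \eqref{GJR} is still the Levi condition in the recent work of Ruzhansky and Sabitbek \cite{RS}, where solutions are represented under a finite order contact assumption on the characteristics, called Condition~C. That assumption goes back to Kamotski and Ruzhansky \cite{KR} and generalises the transversality assumed by Rozenblum \cite{Roz}. Note that \eqref{GJR} takes no account of where the characteristics meet. If $B=B(t,x)$ is a matrix of functions, it forces $B$ to be upper triangular. For earlier sufficient conditions for $C^\infty$ well-posedness with variable multiplicities see, for instance, \cite{Yam,Uryu}.

We turn to the background of (Q2). The constant coefficient case is settled by the matrix theorem of Kreiss \cite{Kreiss}. For variable coefficients uniform diagonalisability, or equivalently the existence of a bounded symmetriser, is necessary for $L^2$ well-posedness but is not sufficient; see Strang \cite{Strang}, Ivrii and Petkov \cite{IP}, and also \cite{Tarama}. The general sufficient condition requires regularity of the symmetriser.

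\begin{known}[M\'etivier \cite{Met}]\label{thmB}
A first order differential system with $W^{2,\infty}$ coefficients is well-posed in $L^2$ if it has a uniformly positive symmetriser $S(t,x,\xi)$ which is homogeneous of degree $0$ in $\xi$, and bounded and Lipschitz continuous in $(t,x,\xi)$ on $|\xi|=1$.
\end{known}

It is shown in \cite{Met} that H\"older continuity of any order less than one is not enough. Bounded symmetrisers are known to suffice in special situations. These include analytic coefficients depending only on $t$ in one space dimension \cite{DS}, and transversally strictly hyperbolic systems whose multiple characteristics form an involutive manifold \cite{MN}. For $2\times2$ systems in one space dimension see \cite{Nish}.

\smallskip
We now introduce the notions used in our results. A \emph{reduced symbol} of \eqref{CP} is a lower triangular matrix
\begin{equation}\label{M}
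M=\begin{bmatrix}
\lambda_1&0&\cdots&0\\
\ell_{21}&\lambda_2&\cdots&0\\
\vdots&\ddots&\ddots&\vdots\\
\ell_{m1}&\cdots&\ell_{m,m-1}&\lambda_m
\end{bmatrix}\in(CS^1)^{m\times m}
\end{equation}
such that $\ell_{ij}-\jb{\xi}^{i-j}b_{ij}\in CS^0$ for $i>j$, where $\jb\xi=(1+|\xi|^2)^{1/2}$. We also allow each $\lambda_j$ in \eqref{M} to be changed by a real symbol in $CS^0$, since the change can be absorbed in $b_{jj}$. A reduced symbol exists precisely when $b_{ij}\in CS^{j-i+1}$ for $i>j$. Our Levi condition is the \emph{Kreiss condition} on $M$: for some $\kappa\ge1$ and all $(t,x,\xi)$,
\begin{equation}\label{K}
\big|(z-M(t,x,\xi))^{-1}\big|\le\frac{\kappa}{|\im z|}\qquad\text{if } |\im z|\ge\kappa. \tag{K}
\end{equation}

Two indices $j<k$ are \emph{linked} if there is a chain $j=i_0<i_1<\dots<i_p=k$ such that none of $\ell_{i_1i_0},\dots,\ell_{i_pi_{p-1}}$ vanishes identically. The \emph{active entries} of $M$ are all the $\ell_{ij}$, and those $\lambda_j$ for which $j$ belongs to a linked pair. Let
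\[
H_j=\partial_t-\partial_\xi\lambda_j\cdot\partial_x+\partial_x\lambda_j\cdot\partial_\xi
\]
be the derivative along the bicharacteristics of $\tau-\lambda_j$. We shall assume one of the following.
\begin{itemize}
\item[(H1)] The active entries belong to $C^\infty([0,T],S^1)$. There are $c,R_0>0$ and an integer $l_0$ such that for every linked pair $j,k$, taken in either order, and on every connected component of $[0,T]\times\R^n\times\{|\xi|\ge R_0\}$,
\[
\text{either}\quad \lambda_j\equiv\lambda_k\qquad\text{or}\quad \sum_{l=0}^{l_0}\big|H_j^l(\lambda_k-\lambda_j)\big|\ge c|\xi|.
\]
\item[(H2)] For $|\xi|\ge1$ the active entries coincide with functions which are positively homogeneous of degree $1$ in $\xi$, $2\pi\Z^n$-periodic in $x$, and real analytic near $[0,T]\times\R^n\times(\R^n\setminus0)$.
\end{itemize}
Hypothesis (H1) is Condition~C of \cite{KR,RS}, made uniform in $x$ and imposed on linked pairs only. Hypothesis (H2) puts no restriction on the way the characteristics meet.

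\begin{thm}\label{main}
Suppose that \eqref{CP} has a reduced symbol which satisfies \eqref{K} and one of {\rm(H1)}, {\rm(H2)}. Then \eqref{CP} is well-posed in $\bH^s$ for every $s\in\R$.
\end{thm}

Theorem \ref{main} contains Theorem \ref{thmA}. Indeed, under \eqref{GJR} we can take $M=\Lambda$. Then \eqref{K} is obvious, and (H1) is void because no pair is linked.

For classical symbols the result is an equivalence. Fix a smooth real function $\chi(\xi)$ vanishing near $0$ and equal to $1$ for $|\xi|\ge1$. We call $a\in CS^\mu$ \emph{classical} if there are functions $a^{(\mu-p)}$, $p=0,1,\dots$, positively homogeneous of degree $\mu-p$ in $\xi$, with $a-\chi\sum_{p<l}a^{(\mu-p)}\in CS^{\mu-l}$ for all $l$. A family of matrices is \emph{uniformly diagonalisable} if each member is diagonalised by some $S$ with $|S|+|S^{-1}|\le C$. No regularity of $S$ is required.

\begin{thm}\label{iff}
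Let $\lambda_j$ and $b_{ij}$, $i>j$, be classical. Let $M^\sharp$ be the lower triangular matrix with entries
\[
M^\sharp_{jj}=\lambda_j^{(1)},\qquad M^\sharp_{ij}=|\xi|^{i-j}\,b_{ij}^{(j-i+1)}\quad(i>j),
\]
and consider the condition
\begin{equation}\label{L}
b_{ij}\in CS^{j-i+1}\ \text{ for } i>j,\quad\text{and $M^\sharp$ is uniformly diagonalisable.}\tag{L}
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{CP} is well-posed in $\bH^s$ for some $s$, then \eqref{L} holds.
\item[(ii)] If \eqref{L} holds and $\chi M^\sharp$ satisfies {\rm(H1)} or {\rm(H2)}, then \eqref{CP} is well-posed in $\bH^s$ for every $s$.
\end{itemize}
\end{thm}

For $m=2$, for example, Theorem \ref{thmA} asks that $b_{21}^{(0)}\equiv0$, whereas \eqref{L} reads
\begin{equation}\label{L2}
|\xi|\,\big|b_{21}^{(0)}\big|\le C\big|\lambda_1^{(1)}-\lambda_2^{(1)}\big|.
\end{equation}
The alternative ``(H1) or (H2)'' in part (ii) cannot be replaced by smoothness of the symbols; see Proposition \ref{counter}. We stress that the characterisation concerns the scale $\bH^s$ of Theorem \ref{thmA}. We make no claim that \eqref{L} is necessary for well-posedness with a further loss of derivatives.

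The sufficiency statements follow from our answer to (Q2).

\begin{thm}\label{tri}
Let $M$ be any matrix of the form \eqref{M}, with real diagonal, which satisfies \eqref{K} and one of {\rm(H1)}, {\rm(H2)}. Then for all $R\in(CS^0)^{m\times m}$ and $s\in\R$ the Cauchy problem for
\begin{equation}\label{CPtri}
D_tv=M(t,x,D_x)v+R(t,x,D_x)v+F
\end{equation}
is well-posed in $(H^s)^m$.
\end{thm}

In contrast with Theorem \ref{thmB}, such a system may have no continuous symmetriser (Section \ref{sec:ex2}), so we do not try to symmetrise it. We test solutions against wave packets moving along single bicharacteristics. A packet sees only the first order Taylor polynomial of $M$ at its centre, so finding its polarisation is a finite-dimensional problem. We show that \eqref{K} gives this problem a bounded solution, and that (H1) or (H2) allows us to choose the solution with bounded variation in time. By triangularity the resulting error can be absorbed by induction on the component.

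Wave packets, and their use together with Schur's test, are standard \cite{CF,Smith}. Our frame is a variant of the wave atoms of \cite{DY}. The use of analyticity to control oscillations in time is familiar from equations with $t$-dependent coefficients \cite{CJS}, and the necessity proof is the usual freezing of coefficients, as in \cite{Strang,IP,Met}. The main new ingredient is Proposition \ref{amp}.

Section \ref{sec:wp} contains the proofs of Theorems \ref{tri} and \ref{main}, with the algebraic step explained first for $m=2$. In Section \ref{sec:nec} we prove Theorem \ref{iff} and discuss the cases $m=2$ and $m=3$ with examples.

\section{Well-posedness in anisotropic Sobolev spaces}\label{sec:wp}

In this section $M$ is as in Theorem \ref{tri}. We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$, $m$, $T$ and the fixed symbols and constants in the hypotheses, and $a\approx b$ if also $b\lesssim a$. The $L^2$ inner product is denoted by $(\cdot,\cdot)$.

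\subsection{Auxiliary remarks}

We use the scalar theory in the following form \cite[Theorem 23.1.2]{Hor3}.

\begin{lem}\label{scalar}
Let $a\in CS^1$ with $\im a\in CS^0$, and let $\sigma\in\R$, $\tau\in[0,T]$. For $w_\tau\in H^\sigma$ and $g\in C([0,T],H^\sigma)$ the problem $D_tw=a(t,x,D_x)w+g$, $w(\tau)=w_\tau$, has a unique solution in $C([0,T],H^\sigma)$.
\end{lem}

For $X=(x_0,\xi_0)\in\R^{2n}$, $r\ge1$ and $g\in\cS(\R^n)$ define the wave packet
\[
\cT_{X,r}g(x)=r^{n/2}e^{\ii(x-x_0)\cdot\xi_0}g(r(x-x_0)).
\]
The map $\cT_{X,r}$ is unitary, the Fourier transform of $\cT_{X,r}g$ is $r^{-n/2}e^{-\ii x_0\cdot\xi}\widehat g((\xi-\xi_0)/r)$, and
\begin{equation}\label{conj}
a(x,D_x)\cT_{X,r}=\cT_{X,r}\,a_{X,r}(y,D_y),\qquad a_{X,r}(y,\eta)=a(x_0+y/r,\xi_0+r\eta).
\end{equation}
We say that $(X,r)$ is \emph{adapted} if $\jb{\xi_0}\approx r^2$, with fixed constants. In that case there is $c_0>0$ such that $\jb{\xi_0+r\eta}\approx r^2$ for $|\eta|\le c_0r$. The same holds for $\eta\in[-1,1]^n$, trivially so when $r$ is bounded. For all these $\eta$ and $a\in S^\mu$,
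\begin{equation}\label{scale}
|\partial_y^\alpha\partial_\eta^\beta a_{X,r}(y,\eta)|\le C_{\alpha\beta}\,r^{2\mu-|\alpha|-|\beta|}.
\end{equation}

Let $\cS_0$ be the set of $g\in\cS$ with $\supp\widehat g\subset[-1,1]^n$. It is invariant under differential operators with polynomial coefficients. If
\begin{equation}\label{Zest}
|\partial_y^\alpha\partial_\eta^\beta Z(y,\eta)|\le C_{\alpha\beta}\jb y^2\quad\text{on }\R^n\times[-1,1]^n,
\end{equation}
then integration by parts in $\eta$ shows that $Z(y,D_y)$ maps bounded subsets of $\cS_0$ to bounded subsets of $\cS$, with bounds linear in the $C_{\alpha\beta}$.

Choose real functions $\beta_\nu\in C_c^\infty(\R^n)$, $\nu\ge0$, with $\sum\beta_\nu^2=1$, $\jb\xi\approx2^\nu$ on $\supp\beta_\nu$, and $|\partial^\alpha\beta_\nu|\le C_\alpha2^{-\nu|\alpha|}$. Choose a real $\theta\in C_c^\infty((-1,1)^n)$ with $\sum_{\bk\in\Z^n}\theta(\eta-\bk)^2=1$. For $\gamma=(\nu,\bk,\bl)$ with $\bk,\bl\in\Z^n$ set
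\[
r_\gamma=2^{\nu/2},\qquad X_\gamma=(\bl/r_\gamma,\,r_\gamma\bk),\qquad \widehat g_\gamma(\eta)=\beta_\nu(r_\gamma(\bk+\eta))\theta(\eta),
\]
and $\varphi_\gamma=\cT_{X_\gamma,r_\gamma}g_\gamma$. We discard those $\gamma$ for which $g_\gamma=0$. The remaining pairs $(X_\gamma,r_\gamma)$ are adapted, and the $g_\gamma$ form a bounded subset of $\cS_0$. Parseval's identity for Fourier series gives
\[
\sum_{\bl}|(u,\varphi_\gamma)|^2=(2\pi)^{-n}\int|\widehat u(\xi)|^2\beta_\nu(\xi)^2\theta(\xi/r_\gamma-\bk)^2\,d\xi.
\]
Summing in $\bk$, $\nu$ and polarising, we get
\begin{equation}\label{Parseval}
(u,w)=\sum_\gamma(u,\varphi_\gamma)(\varphi_\gamma,w),\qquad u,w\in L^2.
\end{equation}
Put
\[
\|u\|_{(\infty)}=\sup_\gamma|(u,\varphi_\gamma)|,\qquad \|w\|_{(1)}=\sum_\gamma|(w,\varphi_\gamma)|.
\]
For vector-valued functions we take the maximum, respectively the sum, over the components. Then $\|u\|_{(\infty)}\lesssim\|u\|_{L^2}$ and $|(u,w)|\le\|u\|_{(\infty)}\|w\|_{(1)}$.

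\begin{lem}\label{molecule}
If $(X,r)$ is adapted and $g$ lies in a fixed bounded subset of $\cS$, then $\|\cT_{X,r}g\|_{(1)}\lesssim1$.
\end{lem}

\begin{proof}
Write $r'=r_\gamma$, $Q=\max(r/r',r'/r)$ and $\zeta=(r'(\bk+\eta)-\xi_0)/r$. By Plancherel's theorem and $n+1$ integrations by parts,
\begin{align*}
|(\cT_{X,r}g,\varphi_\gamma)|
&=(2\pi)^{-n}(r'/r)^{n/2}\Big|\int e^{\ii(\bl-r'x_0)\cdot\eta}\,\widehat g(\zeta)\overline{\widehat g_\gamma(\eta)}\,d\eta\Big|\\
&\lesssim Q^{2n+1}\jb{\bl-r'x_0}^{-n-1}\sup_{\eta\in\supp\widehat g_\gamma}\jb\zeta^{-4n-4}.
\end{align*}
On $\supp\widehat g_\gamma$ we have $\jb{r'(\bk+\eta)}\approx r'^2$, while $\jb{\xi_0}\approx r^2$. For large $Q$ this gives $|\zeta|\gtrsim\max(r,r')^2/r\ge Q$, so $\jb\zeta\gtrsim Q$ in all cases. Also $\jb{\bk-\xi_0/r'}\lesssim Q\jb\zeta\lesssim\jb\zeta^2$. Hence
\[
|(\cT_{X,r}g,\varphi_\gamma)|\lesssim Q^{-1}\jb{\bl-r'x_0}^{-n-1}\jb{\bk-\xi_0/r'}^{-n-1},
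\]
and the sum over $\bl$, $\bk$, $\nu$ is bounded.
\end{proof}

\subsection{Reduction to an algebraic problem}

Write $Y=(y,\eta)\in\R^{2n}$. For an affine function $a(Y)=a^0+a^1\cdot Y$ let $a^{\rm op}=a^0+a^1\cdot(y,D_y)$. Let $\cW_d$ be the finite-dimensional space spanned by the operators $y^\alpha D_y^\beta$, $|\alpha|+|\beta|\le d$, with the Hermitian norm $|\cdot|$ for which these are orthonormal. Composition is a bounded bilinear map $\cW_d\times\cW_{d'}\to\cW_{d+d'}$.

Fix $j$, $\gamma$ and $t_0\in[0,T]$, and put $r=r_\gamma$. Let $X(t)=(x(t),\xi(t))$ solve
\[
\dot x=-\partial_\xi\lambda_j(t,x,\xi),\qquad \dot\xi=\partial_x\lambda_j(t,x,\xi),\qquad X(t_0)=X_\gamma.
\]
Since $|\dot x|\lesssim1$ and $|\dot\xi|\lesssim\jb\xi$, the solution exists on $[0,T]$ and $(X(t),r)$ is adapted. Let $K(t,Y)$ be the first order Taylor polynomial at $Y=0$ of $(M-\lambda_jI)_{X(t),r}$, that is,
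\begin{equation}\label{Kt}
K(t,Y)=\Big[\big(1+r^{-1}y\cdot\partial_x+r\eta\cdot\partial_\xi\big)(M-\lambda_jI)\Big](t,X(t)).
\end{equation}
Define the real function $\phi$ by $\dot\phi=\lambda_j(t,X(t))+\dot x\cdot\xi$ and $\phi(t_0)=0$. Direct differentiation gives
\[
D_t\big(e^{\ii\phi}\cT_{X(t),r}\psi\big)=e^{\ii\phi}\cT_{X(t),r}\big(D_t+\lambda_j+r^{-1}\partial_x\lambda_j\cdot y+r\,\partial_\xi\lambda_j\cdot D_y\big)\psi,
\]
where $\lambda_j$ and its derivatives are evaluated at $(t,X(t))$. For $\sG=(M+R)(t,x,D_x)$ with $R\in(CS^0)^{m\times m}$, we deduce from \eqref{conj} that
\begin{equation}\label{packet}
(D_t-\sG)\big(e^{\ii\phi}\cT_{X(t),r}\psi\big)=e^{\ii\phi}\cT_{X(t),r}\big(D_t-K^{\rm op}(t)-Z(t,y,D_y)\big)\psi.
\end{equation}
Here $Z$ is the sum of $R_{X(t),r}$ and the Taylor remainder of $M_{X(t),r}$. By \eqref{scale} it satisfies \eqref{Zest} uniformly. The coefficients of $K$, on the other hand, can be as large as $r^2$. They are handled by the following result.

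\begin{proposition}\label{amp}
There are $d$ and $C$ such that for all $j$, $\gamma$, $t_0$ one can find $q\in C^1([0,T],(\cW_d)^m)$ with $q_k=0$ for $k<j$, $q_j=1$, and
\[
\sup_{0\le t\le T}\big(|q(t)|+|K^{\rm op}(t)q(t)|\big)+\int_0^T|\partial_tq(t)|\,dt\le C.
\]
\end{proposition}

The proof takes up the next three subsections. We first record what \eqref{K} says about $K$. By a \emph{pencil} we mean a lower triangular matrix $K(Y)$ of affine functions whose diagonal entries $\mu_1,\mu_2,\dots$ are real, with $\mu_1\equiv0$. We call it \emph{$\kappa$-admissible} if
\begin{equation}\label{adm}
|(z-K(Y))^{-1}|\le\frac\kappa{|\im z|}\qquad\text{for } Y\in\R^{2n},\ |\im z|\ge\kappa\jb Y^2.
\end{equation}

\begin{remark}\label{Neumann}
If $|(z-P)^{-1}|\le\kappa/|\im z|$ and $|\im z|\ge2\kappa|P'|$, then the Neumann series gives $|(z-P-P')^{-1}|\le2\kappa/|\im z|$. Thus \eqref{adm} survives perturbations of size $O(\jb Y^2)$, at the cost of increasing $\kappa$. Taking $P=0$, we see that it holds wherever $|K(Y)|\lesssim\jb Y^2$.
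\end{remark}

The matrix \eqref{Kt} satisfies \eqref{adm} with a uniform constant. Indeed, for $|Y|\le c_0r$ it differs from $M_{X(t),r}(Y)$ by a real multiple of $I$ and a term $O(|Y|^2)$, by \eqref{scale}. So \eqref{K} and Remark \ref{Neumann} apply. For $|Y|\ge c_0r$ we have $|K(t,Y)|\lesssim r^2+r|Y|\lesssim|Y|^2$.

\subsection{The case $m=2$}

For affine functions $a$, $c$ put
\[
\rho(a)=|a^0|^{1/2}+|a^1|,\qquad [ac]=a^0c^0+(a^0c^1+c^0a^1)\cdot Y.
\]
The function $\rho$ is subadditive, and $[ac]$ is the affine part of $ac$. Evaluating at $Y=0$ and on $|Y|=\delta$ shows that
\begin{equation}\label{size}
|a(Y)|\lesssim\delta^2+|Y|^2\ \text{ for all }Y\quad\Longleftrightarrow\quad\rho(a)\lesssim\delta.
\end{equation}
Moreover, in $\cW_2$,
\begin{equation}\label{prod}
\big|a^{\rm op}c^{\rm op}-[ac]^{\rm op}\big|+\big|c^{\rm op}a^{\rm op}-[ac]^{\rm op}\big|\lesssim|a^1|\,|c^1|.
\end{equation}

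Consider an admissible pencil $K=\left[\begin{smallmatrix}0&0\\ \ell&\mu\end{smallmatrix}\right]$. The lower left entry of its resolvent is $\ell/(z(z-\mu))$. Taking $z=\ii\kappa\jb Y^2$ we find
\begin{equation}\label{dom}
|\ell(Y)|\lesssim|\mu(Y)|+\jb Y^2,\qquad Y\in\R^{2n}.
\end{equation}
This inequality allows us to divide $\ell$ by $\mu$.

\begin{lem}\label{division}
Let $\rho\ge1$, let $\mu$ be a real affine function with $\rho(\mu)\approx\rho$, and let $\ell$ be a complex affine function satisfying \eqref{dom}. Then there is an affine $c$ such that $|c^0|\lesssim1$, $|c^1|\lesssim\rho^{-1}$, and the coefficients of $\ell-[c\mu]$ are $O(1)$.
\end{lem}

\begin{proof}
We begin with an observation. Suppose that $0<\delta\lesssim\rho$, that $|\mu^0|\gtrsim\delta\rho$, and that $e$ is affine with $\rho(e)\lesssim\delta$. Then $e=[c\mu]$ with
\begin{equation}\label{quot}
c^0=\frac{e^0}{\mu^0}=O(\delta/\rho),\qquad c^1=\frac{e^1-c^0\mu^1}{\mu^0}=O(1/\rho).
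\end{equation}
By \eqref{dom} and \eqref{size} we have $\rho(\ell)\lesssim\rho$. If $|\mu^0|^{1/2}\ge|\mu^1|$, then $|\mu^0|\approx\rho^2$, and we apply \eqref{quot} with $e=\ell$ and $\delta=\rho$.

Otherwise $|\mu^1|\approx\rho$. Let $Y_*=-\mu^0\mu^1/|\mu^1|^2$ and $\delta=|Y_*|$. Then $\mu(Y_*)=0$, $|\mu^0|=\delta|\mu^1|$ and $\delta\le|\mu^1|$. Put
\[
\alpha=\frac{\ell^1\cdot\mu^1}{|\mu^1|^2}=O(1),\qquad e=\ell-\alpha\mu.
\]
The function $e$ is constant in the direction $\mu^1$ and agrees with $\ell$ where $\mu=0$. If $Y'$ is the component of $Y$ orthogonal to $\mu^1$, then by \eqref{dom}
\[
|e(Y)|=|\ell(Y_*+Y')|\lesssim1+\delta^2+|Y|^2.
\]
Hence $\rho(e)\lesssim1+\delta$. If $\delta\le1$ we take $c=\alpha$. If $\delta>1$ we add to $\alpha$ the quotient given by \eqref{quot}.
\end{proof}

For the $2\times2$ pencil we now get a bounded vector $q$ with $q_1=1$ and $K^{\rm op}q$ bounded. If $\rho(\mu)\le1$, take $q=(1,0)^T$. Otherwise take $q=(1,-c^{\rm op})^T$ and use \eqref{prod}.

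\subsection{The general case}

For larger pencils the differences $\mu_i-\mu_k$ can have very different sizes, and a division by a small difference may spoil the other entries. We therefore eliminate entries starting from the largest scale. We write $e_1,e_2,\dots$ for the standard basis vectors and $E_{ik}$ for the matrix units.

\begin{lem}\label{static}
There are $d=d(m)$ and $C=C(m,n,\kappa)$ such that for every $\kappa$-admissible $m\times m$ pencil $K$ there is $q\in(\cW_d)^m$ with
\begin{equation}\label{stat}
q_1=1,\qquad |q|+|K^{\rm op}q|\le C.
\end{equation}
Moreover, $q$ can be chosen so that $q_k=0$ for all $k>1$ with $\mu_k\equiv0$.
\end{lem}

\begin{proof}
We prove \eqref{stat} by induction on $m$, the case $m=1$ being trivial. The last assertion is obtained in Step 4.

\smallskip
\textbf{Step 1: the largest scale.} Let $\rho=\max_k\rho(\mu_k)$. For given $Y$ put $\delta=\kappa\jb Y^2+\max_k|\mu_k(Y)|$. The triangular matrix $\ii\delta(\ii\delta-K(Y))^{-1}$ has norm at most $\kappa$, and its diagonal entries have modulus at least $2^{-1/2}$. Its inverse $I-K(Y)/(\ii\delta)$ is therefore bounded, and
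\[
|K(Y)|\lesssim\delta\lesssim\rho^2+\jb Y^2.
\]
If $\rho\le1$, the coefficients of $K$ are bounded and we take $q=e_1$. Assume from now on that $\rho>1$. By \eqref{size},
\begin{equation}\label{Ksize}
|K^0|\lesssim\rho^2,\qquad |K^1|\lesssim\rho.
\end{equation}
The $m$ numbers $\rho(\mu_k)$ include $0$ and $\rho$, so they leave a gap of length at least $\rho/m$ in $[0,\rho]$. Let $J\ni1$ be the set of indices below the gap. It is a proper subset of $\{1,\dots,m\}$. Call a pair $(i,k)$, $i>k$, \emph{separated} if exactly one of $i$, $k$ lies in $J$. For such pairs
\begin{equation}\label{gap}
\rho/m\le\rho(\mu_k-\mu_i)\le2\rho.
\end{equation}

\smallskip
\textbf{Step 2: removing one entry.} Let $(i,k)$ be separated, and suppose that $K_{i'k'}\equiv0$ for all separated pairs with $i'-k'<i-k$. We have
\[
\big((z-K)^{-1}\big)_{ik}=\sum_{k=i_0<\dots<i_p=i}\frac{K_{i_pi_{p-1}}\cdots K_{i_1i_0}}{(z-\mu_{i_0})\cdots(z-\mu_{i_p})}
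=\frac{K_{ik}}{(z-\mu_k)(z-\mu_i)},
\]
because every chain with $p\ge2$ contains a shorter separated step. Taking $z=\mu_k(Y)+\ii\kappa\jb Y^2$ gives $|K_{ik}|\lesssim|\mu_k-\mu_i|+\jb Y^2$. By \eqref{gap} and Lemma \ref{division},
\[
K_{ik}=[c(\mu_k-\mu_i)]+e,\qquad |c^0|\lesssim1,\quad|c^1|\lesssim\rho^{-1},
\]
where $e$ is affine with bounded coefficients. Let $E=I+cE_{ik}$. Then $E^{-1}=I-cE_{ik}$ and, since $E_{ik}KE_{ik}=K_{ki}E_{ik}=0$,
\[
E^{-1}KE=K+c\,(KE_{ik}-E_{ik}K).
\]
Let $\widetilde K$ be the affine part of this matrix minus $eE_{ik}$. Then $\widetilde K_{ik}\equiv0$. The only other entries that change are in positions $(i',k)$ with $i'>i$ and $(i,k')$ with $k'<k$, all further from the diagonal than $(i,k)$. In particular $\widetilde K$ is a pencil with the same diagonal as $K$. It satisfies \eqref{Ksize}, by the bounds on $c$.

We check that $\widetilde K$ is admissible with a controlled constant. Since $|c^1||K^1|\lesssim1$, we have $\widetilde K=E^{-1}KE+O(\jb Y^2)$. For $|Y|\le\rho$ the matrices $E^{\pm1}(Y)$ are bounded, and for $|Y|\ge\rho$ we have $|\widetilde K(Y)|\lesssim|Y|^2$. In both regions Remark \ref{Neumann} gives \eqref{adm}.

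At the level of operators, \eqref{prod} yields
\[
(E^{\rm op})^{-1}K^{\rm op}E^{\rm op}=K^{\rm op}+K^{\rm op}E_{ik}c^{\rm op}-c^{\rm op}E_{ik}K^{\rm op}=\widetilde K^{\rm op}+P,
\]
where the entries of $P$ are bounded in $\cW_2$. Suppose that $\widetilde q$ satisfies \eqref{stat} for $\widetilde K$, and put $q=E^{\rm op}\widetilde q$. Then $q_1=1$ because $i>1$, and both $q$ and $K^{\rm op}q=E^{\rm op}(\widetilde K^{\rm op}\widetilde q+P\widetilde q)$ are bounded. So it suffices to prove \eqref{stat} for $\widetilde K$, at the cost of raising $d$ by one.

\smallskip
\textbf{Step 3: induction.} Apply Step 2 to all separated pairs, in order of non-decreasing $i-k$. Entries already removed remain zero. After fewer than $m^2$ steps we reach an admissible pencil with no entries between $J$ and its complement. Its $J\times J$ block is an admissible pencil of smaller size. We apply the induction hypothesis to this block and extend the resulting vector by zero. This proves \eqref{stat}.

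\smallskip
\textbf{Step 4: normalisation.} If $k>1$ and $\mu_k\equiv0$, the block of $K$ with indices $k,\dots,m$ is an admissible pencil. By \eqref{stat} there is a bounded vector $q^{(k)}$, with $k$-th component $1$ and earlier components $0$, such that $K^{\rm op}q^{(k)}$ is bounded. For these $k$, in increasing order, replace $q$ by $q-q^{(k)}\circ q_k$. This annihilates the $k$-th component and leaves the earlier ones unchanged. It preserves \eqref{stat}, with larger $d$ and $C$, because $K^{\rm op}(q^{(k)}\circ q_k)=(K^{\rm op}q^{(k)})\circ q_k$.
\end{proof}

\subsection{Dependence on time}

The vector constructed above depends discontinuously on $K$. We shall replace it by a least squares solution, which is a rational function of $K$. Under (H1) its variation is controlled by the next lemma.

We recall Malgrange's preparation and division theorems \cite[Theorems 7.5.5 and 7.5.6]{Hor1}. Let $P(t,\varepsilon)$ be smooth near $(t_*,0)$, and let $P(\cdot,0)$ have a zero of finite order $l$ at $t_*$. Then near $(t_*,0)$ one has $P=e\,\Pi$, where $e$ is smooth and non-vanishing and $\Pi$ is a monic polynomial of degree $l$ in $t$ with coefficients smooth in $\varepsilon$. Furthermore, every smooth function can be written near $(t_*,0)$ as $a\Pi+b$, with $a$, $b$ smooth and $b$ a polynomial of degree less than $l$ in $t$.

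\begin{lem}\label{BV}
Let $f_\nu\to f$ and $p_\nu\to p$ in $C^\infty([0,T])$. Suppose that the $p_\nu$ have no zeros, that the quotients $f_\nu/p_\nu$ are uniformly bounded, and that $p$ has no zero of infinite order. Then the total variations of $f_\nu/p_\nu$ are bounded along a subsequence.
\end{lem}

\begin{proof}
Pass to a subsequence with $\|f_\nu-f\|_{C^\nu}+\|p_\nu-p\|_{C^\nu}\le2^{-\nu^2}$. Take $\vartheta\in C_c^\infty((\frac34,\frac54))$ with $\vartheta(1)=1$, and set
\[
F(t,\varepsilon)=f(t)+\sum_\nu\vartheta(2^\nu\varepsilon)\,(f_\nu-f)(t).
\]
Define $P$ from $p$ and $p_\nu$ in the same way. The series converge with all derivatives, so $F$ and $P$ are smooth on $[0,T]\times\R$, and we extend them smoothly to $\R^2$. At $\varepsilon=2^{-\nu}$ they equal $f_\nu$ and $p_\nu$, and $P(\cdot,0)=p$ on $[0,T]$.

Let $t_*\in[0,T]$. Prepare $P=e\,\Pi$ and divide $F/e=a\Pi+b$. There is an interval $I_*$, a neighbourhood of $t_*$ in $[0,T]$, on which for all large $\nu$
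\[
\frac{f_\nu(t)}{p_\nu(t)}=a(t,2^{-\nu})+\frac{b(t,2^{-\nu})}{\Pi(t,2^{-\nu})}.
\]
The first term is bounded in $C^1(I_*)$. The second is therefore uniformly bounded on $I_*$, and it is a rational function of bounded degree. Its real and imaginary parts have a bounded number of intervals of monotonicity, so its variation is bounded. Finitely many intervals $I_*$ cover $[0,T]$.
\end{proof}

Under (H2) we use instead the o-minimality of the structure $\R_{\rm an}$, generated by polynomials and by restrictions of real analytic functions to compact boxes. We need only the following consequence \cite{vdDM}: if $\Sigma\subset\R\times\R^l$ is definable in $\R_{\rm an}$, then the number of connected components of $\{t:(t,a)\in\Sigma\}$ is bounded independently of $a\in\R^l$.

\begin{proof}[Proof of Proposition \ref{amp}]
For $r$ below any fixed bound we can take $q=e_j$. We may thus assume that $|\xi(t)|>1$ on $[0,T]$ and, under (H1), that $|\xi(t)|>R_0$.

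The span of $e_j$ and of those $e_k$, $k>j$, for which $k$ is linked to $j$ is invariant under $M$, and hence under $K$. If it is one-dimensional, then $Ke_j=0$ and we take $q=e_j$. Otherwise we restrict $K(t)$ to this subspace and keep the same notation. We obtain uniformly admissible pencils which involve only active entries of $M$.

Under (H2) let $\cN$ be the set of all $k>j$ linked to $j$. Under (H1) we omit from $\cN$ those $k$ for which $\lambda_k\equiv\lambda_j$ on the component containing the curve $(t,X(t))$. For the omitted $k$ we have $K_{kk}\equiv0$. If $\cN$ is empty, Lemma \ref{static} shows that $q=e_j$ will do. Otherwise let $\Gamma(t)$ be the linear map $h\mapsto K^{\rm op}(t)h$ on $(\cW_d)^{\cN}$, with $d$ from Lemma \ref{static}. Let $h(t)\in(\cW_d)^{\cN}$ minimise
\[
|h|^2+|K^{\rm op}(t)(e_j+h)|^2,
\]
and put $q=e_j+h$. By Lemma \ref{static} the minimum is bounded, so $|q|+|K^{\rm op}q|\lesssim1$. The minimiser is given by
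\begin{equation}\label{normal}
(I+\Gamma^*\Gamma)h=-\Gamma^*K^{\rm op}e_j.
\end{equation}
Thus its coordinates are rational functions, with non-vanishing denominator, of the real and imaginary parts of the coefficients of $K(t)$. In particular $h$ is smooth in $t$. It remains to bound its variation.

\smallskip
\emph{Assume} (H1). Differentiation along $(t,X(t))$ is given by $H_j$, which preserves each space $C^\infty([0,T],S^\mu)$. Hence, by \eqref{Kt}, the functions $r^{-2}K^0$ and $r^{-1}K^1$ are bounded in $C^\infty([0,T])$, uniformly in $\gamma$ and $t_0$.

Suppose that the variation of some coordinate of $h$ tends to infinity along a sequence of choices of $(\gamma,t_0)$. We may assume that $\cN$ is fixed, that $1/r$ converges and, by the Arzel\`a--Ascoli theorem, that the coefficients of $r^{-2}K$ converge in $C^\infty([0,T])$. Multiply \eqref{normal} by $r^{-4}$ and use Cramer's rule. The coordinate becomes a uniformly bounded quotient $f_\nu/p_\nu$, where $f_\nu$ and
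\[
p_\nu=\det\big(r^{-4}I+(r^{-2}\Gamma)^*(r^{-2}\Gamma)\big)>0
\]
converge in $C^\infty([0,T])$. Let $p=\lim p_\nu$. If $r$ stays bounded, then $p>0$. If $r\to\infty$, then $r^{-2}K$ tends to a triangular matrix $\Phi(t)$ independent of $Y$, and $r^{-2}\Gamma$ tends to multiplication by $\Phi$. Let $\Phi_{\cN}$ be the $\cN\times\cN$ block of $\Phi$. Since $|\Phi h|\ge|\Phi_{\cN}h|$ for $h\in(\cW_d)^{\cN}$, we obtain
\[
p(t)\ge|\det\Phi_{\cN}(t)|^{2\dim\cW_d}=\prod_{k\in\cN}|\Phi_{kk}(t)|^{2\dim\cW_d}.
\]
Now $\Phi_{kk}$ is the limit of $r^{-2}(\lambda_k-\lambda_j)(t,X(t))$, so (H1) gives $\sum_{l\le l_0}|\partial_t^l\Phi_{kk}|>0$ on $[0,T]$ for $k\in\cN$. In either case $p$ has no zero of infinite order. This contradicts Lemma \ref{BV}.

\smallskip
\emph{Assume} (H2). Write $X(t_0)=(x_0,\sigma\omega)$ with $\sigma>0$ and $|\omega|=1$. By periodicity we may assume that
\[
a=(t_0,x_0,\omega)\in\mathcal A=[0,T]\times[0,2\pi]^n\times\mathbb S^{n-1}.
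\]
By homogeneity $X(t)=(x(t,a),\sigma\xi(t,a))$, where $(x(t,a),\xi(t,a))$ is the bicharacteristic of the homogeneous symbol passing through $(x_0,\omega)$ at time $t_0$. It is real analytic near the compact set $[0,T]\times\mathcal A$. By \eqref{Kt}, each coefficient of $K(t)$ is the product of $\sigma$, $\sigma/r$ or $r$ with a function of $(t,a)$ which is real analytic near that set.

Let $h'$ be the real or imaginary part of a coordinate of $h$, regarded through \eqref{normal} as a function of $(t,a,\sigma,r)\in[0,T]\times\mathcal A\times(0,\infty)^2$. Then $\{\partial_th'=0\}$ is definable in $\R_{\rm an}$. Hence $[0,T]$ splits into a bounded number of intervals on each of which $h'$ is monotone. For the parameter values that occur $h'$ is uniformly bounded, and so is its variation.
\end{proof}

\subsection{The energy estimate}

We first estimate individual frame coefficients.

\begin{proposition}\label{sup}
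Let $\sG=(M+R)(t,x,D_x)$ with $R\in(CS^0)^{m\times m}$. If $u\in C^1([0,T],(H^\infty)^m)$ solves $D_tu=\sG^*u$, then $\|u(t)\|_{(\infty)}\lesssim\|u(\tau)\|_{(\infty)}$ for all $t,\tau\in[0,T]$.
\end{proposition}

\begin{proof}
We treat $t\ge\tau$, the other case being symmetric. Put
\[
\cE_j(t)=\sup_{\tau\le t'\le t}\|u_j(t')\|_{(\infty)},\qquad \cE=\max_j\cE_j.
\]
These quantities are finite. Fix $j$, $\gamma$ and $t_0\in[\tau,t]$. Take $q$ from Proposition \ref{amp} and set
\[
w(t')=e^{\ii\phi(t')}\cT_{X(t'),r}\big(q(t')g_\gamma\big).
\]
By Lemma \ref{molecule}, $\|w(t')\|_{(1)}\lesssim1$. Also $w_k=0$ for $k<j$, and $w_j(t_0)=\varphi_\gamma$. By \eqref{packet}, $(D_t-\sG)w=w'+w''$ with
\begin{align*}
w'&=-e^{\ii\phi}\cT_{X,r}\big((K^{\rm op}q)g_\gamma+Z(t',y,D_y)\,qg_\gamma\big),\\
w''&=e^{\ii\phi}\cT_{X,r}\big((D_tq)g_\gamma\big).
\end{align*}
Proposition \ref{amp}, \eqref{Zest} and Lemma \ref{molecule} give
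\[
\|w'(t')\|_{(1)}\lesssim1,\qquad \int_0^T\|w''(t')\|_{(1)}\,dt'\lesssim\int_0^T|\partial_tq|\,dt'\lesssim1.
\]
The essential point is that $w''_k=0$ for $k\le j$, because these components of $q$ are constant. Since $D_tu=\sG^*u$,
\[
(u(t_0),w(t_0))=(u(\tau),w(\tau))-\ii\int_\tau^{t_0}(u,w'+w'')\,dt'.
\]
The left-hand side equals $(u_j(t_0),\varphi_\gamma)+\sum_{k>j}(u_k(t_0),w_k(t_0))$. Taking the supremum over $\gamma$ and $t_0$, we obtain
\[
\cE_j(t)\lesssim\cE(\tau)+\int_\tau^t\cE(t')\,dt'+\sum_{k>j}\cE_k(t).
\]
Descending induction on $j$ removes the last sum, and Gronwall's lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tri}]
Conjugation by $\jb{D_x}^s$ only changes $R$, so we may take $s=0$. Let $\sM=M(t,x,D_x)$. Both $\sM$ and $\sM^*$ are triangular matrices of operators. Applying Lemma \ref{scalar} to one component after another, we obtain propagators $U(t,\tau)$ of $D_t-\sM$ and $V(t,\tau)$ of $D_t-\sM^*$ on $(H^\infty)^m$. They satisfy
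\begin{equation}\label{dual}
(U(t,\tau)v,u)=(v,V(\tau,t)u).
\end{equation}

Proposition \ref{sup} with $\sG=\sM$ shows that $V$ is uniformly bounded for the norm $\|\cdot\|_{(\infty)}$. The same is true of $U$. Indeed, the symbol of $\sM^*$ equals the adjoint matrix $M^*$ modulo $CS^0$. After reversing the order of the basis, $M^*$ is lower triangular and satisfies the same hypotheses as $M$; this is why (H1) is required in either order. So Proposition \ref{sup} also applies with $\sG=\sM^*$.

Let $\psi_\alpha$ run through the vectors $\varphi_\gamma e_j$, and put $U_{\alpha\beta}=(U(t,\tau)\psi_\beta,\psi_\alpha)$. For a finite sum $v=\sum c_\beta\psi_\beta$ with $|c_\beta|\le1$, Lemma \ref{molecule} gives
\[
\|v\|_{(\infty)}\le\sup_\alpha\|\psi_\alpha\|_{(1)}\lesssim1.
\]
Hence $|\sum_\beta U_{\alpha\beta}c_\beta|\le\|U(t,\tau)v\|_{(\infty)}\lesssim1$, which means that $\sup_\alpha\sum_\beta|U_{\alpha\beta}|\lesssim1$. The same argument for $V$, together with \eqref{dual}, gives $\sup_\beta\sum_\alpha|U_{\alpha\beta}|\lesssim1$. By \eqref{dual} and \eqref{Parseval},
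\[
(U(t,\tau)v,\psi_\alpha)=\sum_\beta U_{\alpha\beta}\,(v,\psi_\beta),\qquad v\in(H^\infty)^m.
\]
Schur's test and \eqref{Parseval} now yield $\|U(t,\tau)v\|_{L^2}\lesssim\|v\|_{L^2}$.

Thus $U(t,\tau)$ extends to a uniformly bounded family on $(L^2)^m$. By density $U(t,0)$ is strongly continuous. So is its uniformly bounded inverse $U(0,t)$, and therefore so is $U(t,\tau)=U(t,0)U(0,\tau)$. Since $R(t,x,D_x)$ is a continuous family of bounded operators on $(L^2)^m$, the Volterra equation
\begin{equation}\label{Volterra}
v(t)=U(t,0)v_0+\ii\int_0^tU(t,\tau)\big(R(\tau,x,D_x)v(\tau)+F(\tau)\big)\,d\tau
\end{equation}
has a unique solution in $C([0,T],(L^2)^m)$. It solves \eqref{CPtri} with $v(0)=v_0$, and it satisfies the energy inequality by Gronwall's lemma.

Conversely, let $v\in C([0,T],(L^2)^m)$ solve \eqref{CPtri} with $v(0)=v_0$. The difference of the two sides of \eqref{Volterra} solves $D_tw=\sM w$, $w(0)=0$. It vanishes by Lemma \ref{scalar}, applied to one component after another. This proves uniqueness.
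\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The operator $W=\diag(\jb{D_x}^{s},\dots,\jb{D_x}^{s+m-1})$ is an isomorphism of $\bH^s$ onto $(L^2)^m$. Consider the $(i,j)$ entry of $W(A+B)W^{-1}$. For $i<j$ it has order $1+i-j\le0$. Modulo $CS^0$, its symbol is $\lambda_j$ for $i=j$ and $\ell_{ij}$ for $i>j$, since $b_{ij}\in CS^{j-i+1}$. Hence the substitution $v=Wu$ turns \eqref{CP} into a system \eqref{CPtri} with $F=Wf$, and Theorem \ref{tri} applies in $(L^2)^m$.
\end{proof}

\begin{remark}
The same proof gives well-posedness in $H^{s_1}\times\dots\times H^{s_m}$ whenever $s_{k+1}-s_k\ge1$, provided that $\jb\xi^{i-j}$ is replaced by $\jb\xi^{s_i-s_j}$ in the definition of a reduced symbol. Also, after reversing the order of the basis, Theorem \ref{tri} can be applied to $A$ itself. Thus if $A$ satisfies \eqref{K} and (H1) or (H2), then \eqref{CP} is well-posed in $(H^s)^m$ for every $B$.
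\end{remark}

\section{Sharpness of the Levi condition}\label{sec:nec}

We now prove Theorem \ref{iff} and then make \eqref{L} explicit for small systems.

\subsection{Freezing the coefficients}

\begin{proof}[Proof of Theorem \ref{iff}]
If \eqref{L} holds, then $\chi M^\sharp$ is a reduced symbol. It is uniformly diagonalisable with real eigenvalues, so it satisfies \eqref{K}. Part (ii) therefore follows from Theorem \ref{main}.

To prove (i), let $p\ge1$ be the least integer such that $b_{ij}\in CS^{j-i+p}$ for all $i>j$. Let $\sG=W(A+B)W^{-1}$ with $W$ as above. Modulo $CS^{p-1}$ the symbol of $\sG$ is $\chi G$, where $G$ is homogeneous of degree $p$. If $p=1$, then $G=M^\sharp$. If $p\ge2$, then $G$ is strictly lower triangular with entries $|\xi|^{i-j}b_{ij}^{(j-i+p)}$, and $G\not\equiv0$ by the minimality of $p$. By \eqref{energy},
\begin{equation}\label{apriori}
\|v(t)\|_{L^2}\le C_0\int_0^t\|(D_t-\sG)v\|_{L^2}\,d\tau
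\end{equation}
for all $v\in C^1([0,T],(H^\infty)^m)$ with $v(0)=0$.

Fix $t_0<T$, $x_0\in\R^n$, $|\omega|=1$, and put $G_0=G(t_0,x_0,\omega)$. Let $g\in\cS_0$ with $\|g\|_{L^2}=1$, and $g_r=\cT_{(x_0,r^2\omega),r}\,g$. By \eqref{conj}, the operator $r^{-2p}\sG(t_0+r^{-2p}\sigma)$ acts on the profile $g$ through the symbol
\[
G(t_0+r^{-2p}\sigma,\,x_0+y/r,\,\omega+\eta/r)+O(r^{-2}).
\]
As $r\to\infty$, the difference between this symbol and $G_0$ satisfies \eqref{Zest} with constants tending to zero, uniformly for bounded $\sigma\ge0$.

Let $a\in\mathbb C^m$, and let $\vartheta$ be smooth and non-decreasing, with $\vartheta(\sigma)=0$ for $\sigma\le0$ and $\vartheta(\sigma)=1$ for $\sigma\ge\delta$. Put
\[
v(t)=\vartheta(\sigma)\,g_r\,e^{\ii\sigma G_0}a,\qquad \sigma=r^{2p}(t-t_0).
\]
Then $r^{-2p}(D_t-\sG)v=-\ii\vartheta'(\sigma)g_re^{\ii\sigma G_0}a+o(1)$ in $L^2$, uniformly for bounded $\sigma$. Insert $v$ in \eqref{apriori} at the time $t_0+r^{-2p}\sigma$, let $r\to\infty$, and then let $\delta\to0$. We obtain $|e^{\ii\sigma G_0}a|\le C_0|a|$ for all $\sigma>0$. By continuity and homogeneity,
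\begin{equation}\label{exp}
\big|e^{\ii\sigma G(t,x,\xi)}\big|\le C_0\qquad\text{for all }\sigma\ge0,\ t\in[0,T],\ x\in\R^n,\ \xi\ne0.
\end{equation}

A non-zero nilpotent matrix violates \eqref{exp}. Hence $p=1$ and $G=M^\sharp$. The eigenvalues of $M^\sharp$ are real, so \eqref{exp} excludes non-trivial Jordan blocks. The spectral projections
\[
\lim_{\sigma\to\infty}\frac1\sigma\int_0^\sigma e^{\ii\sigma'(M^\sharp-\lambda_j^{(1)})}\,d\sigma'
\]
have norm at most $C_0$. Choosing an orthonormal basis in each eigenspace, we get a diagonalising matrix $S$ with $|S|\le\sqrt m$ and $|S^{-1}|\le\sqrt m\,C_0$. This proves \eqref{L}.
\end{proof}

\subsection{The case $m=2$}

Here the order condition in \eqref{L} is automatic. Where the two eigenvalues of $M^\sharp$ differ, the off-diagonal entries of its spectral projections are $\pm M^\sharp_{21}/(\lambda_1^{(1)}-\lambda_2^{(1)})$. Where they agree, $M^\sharp$ is diagonalisable exactly when $M^\sharp_{21}=0$. So \eqref{L} is equivalent to \eqref{L2}.

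\subsubsection{Examples}\label{sec:ex2}
\begin{itemize}
\item[(i)] Let $n=1$ and $a(t,x)=t^2+\sin^2x$. Consider the differential system
\[
D_tu=\begin{bmatrix}0&1\\0&a(t,x)\end{bmatrix}D_xu+B(t,x)u+f,
\]
where $B$ is smooth and bounded together with its derivatives. We have $H_1(a\xi)=H_2(a\xi)=2t\xi$, and $H_1^2(a\xi)=H_2^2(a\xi)=2\xi$ at $t=0$. So (H1) holds. By Theorem \ref{iff}, the problem is well-posed in $H^s\times H^{s+1}$ if and only if
\[
|b_{21}(t,x)|\le C(t^2+\sin^2x).
\]
Theorem \ref{thmA} covers only $b_{21}\equiv0$.

For the admissible choice $b_{21}=t\sin x$, the matrix $M^\sharp$ has no continuous symmetriser $S$. Indeed, at $\xi=1$ and $a\ne0$ its eigenvectors $(0,1)^T$ and $(1,-b_{21}/a)^T$ would be $S$-orthogonal. This gives $b_{21}/a=S_{21}/S_{22}$, whereas $b_{21}/a$ has no limit at $t=x=0$.

\item[(ii)] Let $n\ge2$, $\lambda_1=0$, and
\[
\lambda_2=\chi(\xi)\big(|\xi|\sin^2x_1+\xi_1^2/|\xi|\big),\qquad b_{21}=\chi(\xi)\,\frac{\xi_1\sin x_1}{|\xi|}.
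\]
The multiplicity set contains whole bicharacteristics, so (H1) fails. However, (H2) and \eqref{L2} hold. The problem is well-posed in $\bH^s$ for all $a_{12}\in CS^1$ and $b_{11},b_{12},b_{22}\in CS^0$.
\end{itemize}

The next example shows that some hypothesis like (H1) or (H2) is needed. As in the classical construction of Colombini and Spagnolo \cite{CS}, it uses resonances on a sequence of shrinking time intervals.

\begin{proposition}\label{counter}
Let $n=1$, $m=2$, $T=1$. There are $a,b\in C^\infty([0,1])$ with $|b|=a$ such that, for $\lambda_1=0$, $\lambda_2=a(t)\xi$, $b_{21}=b(t)$ and any choice of the other entries, \eqref{L} holds but \eqref{CP} is not well-posed in any $\bH^s$.
\end{proposition}

\begin{proof}
Let $0\le\vartheta\in C_c^\infty((1,2))$ with $\int\vartheta=1$, and let $\Theta(\sigma)=\int_1^\sigma\vartheta$. Put $t_k=2^{-k}$, $\varepsilon_k=2^{-k^2}$, and
\[
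a(t)=\sum_{k\ge1}\varepsilon_k\vartheta(2^kt),\qquad b(t)=\sum_{k\ge1}\varepsilon_k\vartheta(2^kt)\,e^{\ii k\Theta(2^kt)}.
\]
Both series converge in $C^\infty$, and $|b|=a$, so \eqref{L2} holds.

Suppose that the problem is well-posed. By Gronwall's lemma, \eqref{apriori} then holds, with another constant, for $\sG=M(t,D_x)$ where $M=\left[\begin{smallmatrix}0&0\\ b\jb\xi&a\xi\end{smallmatrix}\right]$. Apply it to solutions of $D_tv=M(t,D_x)v$ multiplied by smooth approximations to the characteristic function of $\{t\ge t_k\}$. It follows that the propagators $U(t_{k-1},t_k)$ are bounded on $L^2$ uniformly in $k$. They are Fourier multipliers, and the lower left entry of the multiplier has modulus
\[
\jb\xi\,\Big|\int_{t_k}^{t_{k-1}}b(t)\exp\Big(-\ii\xi\int_{t_k}^ta(\tau)\,d\tau\Big)dt\Big|.
\]
At $\xi=k2^k/\varepsilon_k$ the phases cancel, and this equals $\jb\xi\varepsilon_k2^{-k}\ge k$. This is a contradiction.
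\end{proof}

\subsection{The case $m=3$}

Now the order condition in \eqref{L} says only that $b_{31}\in CS^{-1}$. Write $\lambda_j$ for $\lambda_j^{(1)}$, and
\[
\ell_{21}=|\xi|b_{21}^{(0)},\qquad \ell_{32}=|\xi|b_{32}^{(0)},\qquad \ell_{31}=|\xi|^2b_{31}^{(-1)}.
\]
Suppose that the $\lambda_j$ are distinct on a dense set. Then $M^\sharp$ is uniformly diagonalisable if and only if
\begin{equation}\label{L3}
\begin{gathered}
|\ell_{21}|\le C|\lambda_1-\lambda_2|,\qquad |\ell_{32}|\le C|\lambda_2-\lambda_3|,\\
|(\lambda_1-\lambda_2)\ell_{31}+\ell_{32}\ell_{21}|\le C|\lambda_1-\lambda_2|\,|\lambda_1-\lambda_3|.
\end{gathered}
\end{equation}
Indeed, on the dense set \eqref{L3} says that the lower triangular matrix of eigenvectors with unit diagonal is bounded. This is necessary, since its $j$-th column is the image of $e_j$ under the $j$-th spectral projection. Conversely, it gives \eqref{exp} for $M^\sharp$ on the dense set, hence everywhere, and we have seen that \eqref{exp} implies uniform diagonalisability.

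\subsubsection{Example}
Let $n=1$, $a=t^2+\sin^2x$, and
\[
\Lambda=\diag(0,-\xi,a\xi),\qquad b_{21}=b_{32}=1,\qquad b_{31}=\beta(t,x)\,\xi\jb\xi^{-2},
\]
where $\beta$ is smooth and bounded together with its derivatives. The other entries of $A$ and $B$ are arbitrary. As in Section \ref{sec:ex2}, (H1) holds. The first two inequalities in \eqref{L3} are automatic, so the problem is well-posed in $\bH^s$ if and only if
\[
|1+\beta(t,x)|\le C(t^2+\sin^2x).
\]
It is thus well-posed for $\beta=-1+t\sin x$, although all three entries of $B$ below the diagonal violate \eqref{GJR}. It is not well-posed for $\beta=0$. The sharp condition therefore involves cancellations between entries, and cannot be expressed by upper bounds on the individual $b_{ij}$.

\end{document}
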